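\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FIX}{\textup{\textsc{Fix}}}
\newcommand{\FREE}{\textup{\textsc{Free}}}
\newcommand{\SFIX}{\textup{\textsc{Strict-Fix}}}
\newcommand{\SFREE}{\textup{\textsc{Strict-Free}}}
\newcommand{\YES}{\texttt{YES}}
\newcommand{\NO}{\texttt{NO}}

\title{Exact edge cover by temporal walks:\\ a cut condition and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal exact edge cover, the $m$ edges of an undirected temporal graph on $n$ vertices must be divided among time-respecting walks whose start counts, and possibly end counts, are given. Quach and Tran solved the non-strict problem in $O(n+nm^2)$ arithmetic operations by expressing it as an intersection of M-convex sets. We give a short proof that uses only graph search and Euler circuits. It works in the ordinary residual graph of the time-expanded graph with one added rule: a search may not follow the only pair of walks of a snapshot component into and out of that component. A shortest route obeying this rule brings walks to a component that has none, without emptying another. If there is no such route, the nodes reached form a cut that violates an explicit counting inequality. The algorithm makes at most $m/2$ such augmentations and uses $O(n+m^2)$ operations, and its infeasibility certificates can be checked from the instance alone. For strict walks, a time reversal shortens the NP-completeness proof for prescribed ends and lowers the number of time labels from six to four.
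\end{abstract}

\noindent\textbf{Keywords:} Temporal graph, Exact edge cover, Orientation, Augmenting path, Cut condition

\smallskip
\noindent\textbf{MSC Classification:} 05C85, 05C21, 90C27, 68Q17

\section{Introduction}\label{sec:intro}

Each edge of a temporal graph is available at a specified time, and a walk has to use its edges in chronological order~\cite{michail2016}. If the edges are jobs and the walks are vehicles, a basic question is whether a given fleet can do every job exactly once. This is the exact edge cover problem. In the variant \FREE{} we are told how many walks start at each vertex, and in \FIX{} also how many end there. The edges are undirected, so a solution has to choose their directions.

The problem is due to Deligkas et al.~\cite{deligkas2025}, who proposed a static reduction for non-strict walks, which may use several edges with the same time label. Quach and Tran~\cite{quach2026} found a gap in the proof sketch of that reduction. An orientation may keep the number of walks non-negative everywhere and still leave a snapshot component \emph{dead}, with no walk present to traverse it. They then proved that \FREE{} and \FIX{} are polynomially solvable. Their proof shows that the states of a component form an M-convex set even after the dead state is deleted, joins these sets in a network of ports, and applies the simultaneous exchange and local optimality lemmas of discrete convex analysis.

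We prove their theorem without these tools. As in ordinary flow theory, we change an orientation along a closed walk in its residual graph. We call a component \emph{fragile} if it holds just two walks, which arrive together and depart together, and we forbid the closed walk to follow them through it. A direct argument shows that a shortest closed walk of this kind revives a chosen dead component and kills no other. When none exists, a count over the nodes reached shows that the instance has no solution.

\paragraph{Contributions.}
\begin{enumerate}
\item \emph{An elementary algorithm.} We reprove the main theorem of~\cite{quach2026} (Theorems~13 and~14 there) for both variants. The bound of $m/2$ augmentations is kept, and the running time improves from $O(n+nm^2)$ to $O(n+m^2)$ (Theorem~\ref{thm:main}). Lemmas~\ref{lem:reach}--\ref{lem:augment} replace the whole M-convex part of the earlier proof.
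\item \emph{A cut condition.} The same argument shows that feasibility is equivalent to inequality~\eqref{eq:condition} for all cuts. A violated cut is a certificate whose validity follows by counting, whereas the certificates from the augmentation loop of~\cite{quach2026} rely on M-convexity.
\item \emph{Strict walks.} We derive hardness for prescribed ends from the free-end reduction of~\cite{quach2026} by letting every walk retrace its steps (Theorem~\ref{thm:strict}).
\end{enumerate}

\section{Problem formulation and related work}\label{sec:prelim}

\subsection{Problem formulation}\label{sec:problem}

A temporal graph $G=(V,\cE,\tau)$ is a loopless undirected multigraph with $n$ vertices, $m$ edges and time labels $\tau:\cE\to\N=\{0,1,\dots\}$. The edges with a common label form a \emph{snapshot}. A walk is \emph{non-strict} if its labels never decrease and \emph{strict} if they always increase. It may be empty, that is, consist of one vertex. Until Section~\ref{sec:strict}, all walks in $G$ are non-strict.

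\begin{definition}
Let $a\in\N^V$ and $k=\sum_v a_v$. The problem \FREE{} asks for $k$ walks, $a_v$ of them starting at each vertex $v$, that together use every edge exactly once. In \FIX{} a vector $z\in\N^V$ is also given, and exactly $z_v$ of the walks must end at $v$.
\end{definition}

As in~\cite{quach2026}, arithmetic operations have unit cost, and empty walks are reported by their number at each vertex.

We begin with a \emph{normalization} that takes $O(n+m)$ operations. An instance of \FIX{} is rejected if $\sum_vz_v\ne k$ or if $a_v\ne z_v$ at an isolated vertex. Isolated vertices are then removed together with their empty walks, so $n\le2m$, and we may assume $m\ge1$. In \FREE{} we put $z=0$. Both problems now ask that \emph{at least} $z_v$ walks end at each $v$, and we treat them together.

\subsection{Related work}\label{sec:related}

\paragraph{Covering temporal edges by walks.}
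Time-expanded graphs are used for exact edge cover in~\cite{deligkas2025}, and for covering prescribed directed traversals by strict walks in~\cite{doring2026}. From Quach and Tran~\cite{quach2026} we take the characterization in Lemma~\ref{lem:char} (their Theorem~1), the observation that walk counts change in pairs, and the plan of first satisfying the counts and then repairing dead components one at a time. The reachability argument of Lemma~\ref{lem:reach}, and the fact that a single pair can be moved freely within a component, appear in the proof of their Lemma~10(b). The restricted search and the cut condition are, to our knowledge, new.

\paragraph{Flows and orientations.}
Lemma~\ref{lem:admissible} is the usual proof of Hoffman's circulation theorem~\cite{hoffman1960,ford1962} in our setting. Choosing an augmenting path without shortcuts, so that its steps do not interfere, is a standard idea from polymatroidal and submodular flows~\cite{lawler1982,cunningham1985} and is also used in~\cite{quach2026}. Cut conditions with a term that counts components are familiar from degree-constrained strongly connected orientations~\cite{frank1978}. None of these results is assumed below. Besides breadth-first search, Sections~\ref{sec:char} and~\ref{sec:algorithm} use one outside fact: a weakly connected digraph in which every node has equal in-degree and out-degree has an Euler circuit, and one can be found in linear time~\cite{hierholzer1873}.

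\section{Orientations, dead components and a cut condition}\label{sec:char}

\subsection{Orientations and loads}

The \emph{time-expanded graph} $H$ has a source $\sigma$, a sink $\omega$, and an \emph{inner node} $(v,t)$ whenever $v$ meets an edge with label $t$. An edge $uv$ with label $t$ is placed between $(u,t)$ and $(v,t)$. The \emph{timeline} of $v$ is a directed path from $\sigma$ to $\omega$ through the nodes $(v,t)$ in order of increasing $t$. We call its arcs \emph{links} and reserve the word \emph{edge} for members of $\cE$. Degrees count edges only. The graph $H$ has size $O(m)$.

The edges divide the inner nodes into connected \emph{components}, which are the components of the snapshots that contain an edge. Every inner node has one in-link and one out-link, and the in-links and out-links of a component are those of its nodes. No link has both ends in one component.

Given an orientation of the edges, let each edge carry one unit of flow. There is a unique way to give each link $e$ an integer \emph{load} $c(e)$ so that the first link of each vertex $v$ has load $a_v$ and every inner node is \emph{balanced}, meaning that its inflow equals its outflow. Reversing an edge changes loads by even amounts, so the parity of $c(e)$ depends only on the instance.

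The \emph{demand} $\ell(e)$ is the least integer of this parity that is at least $a_v$ if $e$ is the first link of $v$, at least $z_v$ if $e$ is the last link of $v$, and at least $0$ otherwise. On first links we always have $c=\ell$. An orientation is \emph{admissible} if $c\ge\ell$ on every link.

A link is \emph{loaded} if its load is positive. By balance, the in-links of a component have the same total load as its out-links. When the loads are non-negative, we call the component \emph{dead} if this total is zero and \emph{live} otherwise.

\begin{lemma}\label{lem:char}
An instance is feasible if and only if it has an admissible orientation with no dead component. Such an orientation yields a solution in $O(m^2)$ operations.
\end{lemma}

\begin{proof}
\emph{Necessity.} Lift each walk of a solution to a walk from $\sigma$ to $\omega$ in $H$ that follows links while it waits. Orient the edges as they are traversed. Then $c(e)$ is the number of lifts through $e$, so $c\ge\ell$. Every component is entered by some lift and is therefore live.

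\emph{Sufficiency.} Replace each link $e$ by $c(e)$ parallel arcs and identify $\sigma$ with $\omega$. Every node now has equal in-degree and out-degree. Each component receives an arc from $\sigma$ or from an earlier component, so the digraph is weakly connected. Split an Euler circuit at every passage through $\sigma=\omega$ and drop the links. This gives $k$ walks that use each edge once, and they respect time because links lead forward. The loads of the first and last links count their starts and ends.

To bound the work, first consider each timeline whose least load $\mu$ exceeds $1$. Set aside $\mu-1$ empty walks and lower its loads by $\mu-1$. Loaded links stay loaded. The timeline of $v$ now has at most $\deg v+1$ links, each of load at most $\deg v+1$, so the digraph has $O(m^2)$ arcs.
\end{proof}

\subsection{The cut condition}

A \emph{cut} is a set $X$ of nodes of $H$ that contains $\sigma$, omits $\omega$ and is entered by no link. Thus $X$ consists of an initial part of each timeline. Let $\Lambda(X)$ be the set of links leaving $X$, one for each vertex, and let $d(X)$ be the number of edges with exactly one end in $X$. A component is \emph{exposed} by $X$ if all its out-links belong to $\Lambda(X)$ and have demand $0$. Let $q(X)$ be the number of exposed components. None of these notions depends on an orientation.

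We write $c(F)$ and $\ell(F)$ for sums over a set $F$ of links. Adding the balance equations over $X$ gives
\begin{equation}\label{eq:balance}
 c(\Lambda(X))=k+\#\{\text{edges entering }X\}-\#\{\text{edges leaving }X\}.
\end{equation}

\begin{lemma}\label{lem:necessary}
In a feasible instance, every cut $X$ satisfies
\begin{equation}\label{eq:condition}
 \ell(\Lambda(X))+2q(X)\le k+d(X).
\end{equation}
\end{lemma}

\begin{proof}
Take an admissible orientation with no dead component. The out-links of an exposed component have demand $0$ and even loads, and one of them is loaded. So the left side is at most $c(\Lambda(X))$, which is at most $k+d(X)$ by~\eqref{eq:balance}.
\end{proof}

A cut for which~\eqref{eq:condition} fails is \emph{violated}. Once the edges are sorted by label, this can be checked in linear time.

\begin{example}
The five-vertex instance of~\cite{quach2026} has a path $x,u,y$ at time $1$, a triangle $u,v,w$ at time $2$, and one walk, which starts at $x$. Let $X$ contain all nodes except $\omega$. The last link of $y$ has demand $1$ and the triangle is exposed, so~\eqref{eq:condition} would require $1+2\le1+0$.
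\end{example}

\section{An elementary feasibility algorithm}\label{sec:algorithm}

\subsection{The residual graph}

The \emph{residual graph} $R$ of an orientation is a digraph on the nodes of $H$ other than $\sigma$. It has three kinds of arcs, and each can be \emph{switched}.
\begin{enumerate}
\item[(1)] Every oriented edge is an arc. Switching it reverses the edge.
\item[(2)] Every link $e=(x,y)$ with $c(e)>\ell(e)$ gives a \emph{forward} arc $x\to y$. Switching it lowers $c(e)$ by $2$. By parity, the load stays at least $\ell(e)$.
\item[(3)] Every link $e=(x,y)$ with $x\ne\sigma$ gives a \emph{backward} arc $y\to x$. Switching it raises $c(e)$ by $2$.
\end{enumerate}
Forward and backward arcs are \emph{link arcs}. In all three cases, switching adds $2$ to the net inflow at the tail of the arc and subtracts $2$ at its head. Switching all arcs of a directed cycle therefore preserves balance. First links are never changed, so the new loads are those of the new orientation.

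Call a proper subset $X$ of the nodes of $H$ \emph{closed} if $\sigma\in X$ and no oriented edge or backward arc leaves $X$. No link enters a closed set. It omits $\omega$, because backward arcs lead from $\omega$ to every inner node. Hence a closed set is a cut, and~\eqref{eq:balance} gives
\begin{equation}\label{eq:closed}
 c(\Lambda(X))=k+d(X).
\end{equation}

\begin{lemma}\label{lem:admissible}
An admissible orientation or a violated cut can be found in $O(m^2)$ operations.
\end{lemma}

\begin{proof}
Start with any orientation and treat the links of each timeline in chronological order. While the current link $e=(x,y)$ has $c(e)<\ell(e)$, search $R$ from $x$. If there is a path to $y$, switch it together with the backward arc of $e$. This raises $c(e)$ by $2$, and links that met their demands still do. If there is no such path, then $\sigma$ and the nodes reached form a closed set $X$ with $e\in\Lambda(X)$. No forward arc leaves $X$, so $c\le\ell$ on $\Lambda(X)$, strictly at $e$. By~\eqref{eq:closed}, $X$ is violated.

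When $e$ is treated, the in-link of $x$ already has non-negative load, so $c(e)\ge-\deg x$. Unless $e$ is a last link, we have $\ell(e)\le1$, and $\deg x$ rounds suffice. The load of the last link of $v$ always lies within $\deg v$ of $a_v$, so it is raised in at most $\deg v$ rounds. In total there are at most $4m+1$ searches, each taking $O(m)$ operations.
\end{proof}

\subsection{Reviving a dead component}

Inside a component, we say that $x$ \emph{reaches} $y$ if a directed path of edges, possibly of length zero, leads from $x$ to $y$.

\begin{lemma}\label{lem:reach}
Let $L$ be an oriented component whose links have non-negative loads and whose nodes are balanced, and let $x\in L$. If no node of $L\setminus\{x\}$ has a loaded in-link, then $x$ reaches every node of $L$. If no node of $L\setminus\{x\}$ has a loaded out-link, then every node of $L$ reaches $x$. In particular, a dead component is strongly connected.
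\end{lemma}

\begin{proof}
For the first claim, let $S$ be the set of nodes of $L$ that $x$ does not reach. No edge or loaded link enters $S$, so by balance no edge leaves $S$. As $L$ is connected, $S$ is empty. The second claim is symmetric.
\end{proof}

For the rest of this subsection, fix an admissible orientation and a dead component $K$. Switching a cycle that leaves $K$ and returns to it makes $K$ live, but it may take the last two walks from another component. We restrict the search to prevent this.

A component is \emph{fragile} if it has exactly one loaded in-link and exactly one loaded out-link, both of load $2$. The nodes of the component on these links are its \emph{entrance} and its \emph{exit}, which may coincide. A forward arc can enter or leave a fragile component only along these two links. By Lemma~\ref{lem:reach}, the entrance reaches every node of the component, and every node reaches the exit.

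\begin{definition}\label{def:detour}
A \emph{visit} of a directed walk in $R$ is a maximal subwalk inside one component, possibly a single node. The walk is \emph{safe} if no visit to a fragile component is both entered and left by forward arcs. A \emph{detour} is a safe walk whose first arc leaves $K$ and whose last arc enters $K$.
\end{definition}

\begin{lemma}\label{lem:cut}
If there is no detour, then $\sigma$ and the last nodes of all safe walks starting in $K$ form a violated cut $X$.
\end{lemma}

\begin{proof}
We have $K\subseteq X$, and a safe walk stays safe when an edge or a backward arc is appended. No out-link of $K$ has its head in $X$, since its backward arc would complete a detour. Hence $X$ is closed and exposes $K$.

Consider a link $e\in\Lambda(X)$ with $c(e)>\ell(e)$. Some safe walk from $K$ ends at the tail of $e$, and appending the forward arc of $e$ makes it unsafe. So $e$ is the loaded out-link of a fragile component $L$, and the walk passes through the entrance of $L$. It follows that $L\subseteq X$. No out-link of $L$ has its head in $X$, for otherwise a safe walk could continue from that head backward into $L$, along edges to the exit, and forward along $e$. By parity $\ell(e)=0$, and the other out-links of $L$ have load and demand $0$. Thus $L$ is exposed and $c(e)=\ell(e)+2$.

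Different links $e$ give different components $L$, and none of these is $K$. By~\eqref{eq:closed},
\[
 k+d(X)=c(\Lambda(X))\le\ell(\Lambda(X))+2\bigl(q(X)-1\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:augment}
If there is a detour, then there is an admissible orientation under which $K$ is live and every previously live component is still live.
\end{lemma}

\begin{proof}
Choose a detour $W$ with the fewest link arcs, and let each of its visits be a path. By minimality, $W$ meets $K$ only at its ends. It repeats no link arc, since jumping from one occurrence of that arc to the next would preserve safety. Switch the link arcs of $W$. All loads still meet their demands. It remains to restore balance in each component and to check that none dies.

The first arc of $W$ is backward, because $K$ had no loaded link, so $K$ now has a loaded in-link. We balance $K$ by reversing a path in $K$ from the last node of $W$ to the first, which exists by Lemma~\ref{lem:reach}.

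Let $L\ne K$ be a component met by $W$. Let $P_1,\dots,P_r$ be the visits to $L$ in order, with $P_i$ running from $x_i$ to $y_i$. To balance $L$, it suffices to reverse a directed path from $x_i$ to $y_i$ for each $i$ in turn. Call a pair $i<j$ a \emph{shortcut} if $x_i$ reaches $y_j$ in the original orientation. Replacing the part of $W$ from $x_i$ to $y_j$ by a path in $L$ would save link arcs, so the new visit must be unsafe. That is,
\begin{equation}\label{eq:shortcut}
 \text{for a shortcut $i<j$: $L$ is fragile, $P_i$ is entered forward and $P_j$ is left forward.}
\end{equation}

\emph{Case 1: there is no shortcut.} The paths $P_i$ are then disjoint, and we reverse them all. Suppose that $L$ was live and is now dead. Let $S$ be the set of nodes that $x_1$ reached originally. It contains $P_1$ and is disjoint from $P_2,\dots,P_r$. So no edge between $S$ and $L\setminus S$ was reversed, and still no edge leaves $S$. Since $L$ is now strongly connected, $S=L$ and hence $r=1$. Only two link arcs at $L$ were therefore switched. They emptied all loaded links of $L$, among which were an in-link and an out-link. So both arcs were forward and $L$ was fragile, contrary to the safety of $W$.

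\emph{Case 2: there is a shortcut $i<j$.} By~\eqref{eq:shortcut}, $L$ is fragile with entrance $x_i$ and exit $y_j$. The entrance reaches every node, so by~\eqref{eq:shortcut} every visit after $P_i$ is left forward. Only one forward arc leaves $L$, so $P_j$ is the only visit after $P_i$. Symmetrically, $P_i$ is the only visit before $P_j$. Thus $r=2$, and by safety $P_1$ is left backward and $P_2$ is entered backward.

The two link arcs next to $P_1$ therefore move the load $2$ from the in-link of $x_1$ to that of $y_1$. The two next to $P_2$ move it from the out-link of $y_2$ to that of $x_2$. In particular, $L$ stays live. To balance it, first make the move on the in-links and reverse $P_1$. Now $L$ is balanced and $y_2$ is still its only node with a loaded out-link. By Lemma~\ref{lem:reach}, the current orientation has a path from $x_2$ to $y_2$. Reverse this path and make the move on the out-links.
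\end{proof}

\subsection{Correctness and complexity}

Algorithm~\ref{alg:main} combines the lemmas. An \emph{augmentation} is one application of Lemma~\ref{lem:augment}.

\begin{algorithm}[ht]
\caption{Exact edge cover for \FIX{} and \FREE{}}\label{alg:main}
\begin{algorithmic}[1]
\State Normalize the instance. If a check fails, \Return \NO{} with that check.
\State Apply Lemma~\ref{lem:admissible}. If it gives a violated cut, \Return \NO{} with that cut.
\While{some component $K$ is dead}
  \State If $K$ has no detour, \Return \NO{} with the cut of Lemma~\ref{lem:cut}.
  \State Replace the orientation by that of Lemma~\ref{lem:augment}.
\EndWhile
\State \Return \YES{} with the walks of Lemma~\ref{lem:char}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} decides \FREE{} and \FIX{} in $O(n+m^2)$ arithmetic operations and returns a solution or a certificate of infeasibility. If $D$ components are dead after line~2, it makes at most $D\le m/2$ augmentations. A normalized instance is feasible if and only if every cut satisfies~\eqref{eq:condition}.
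\end{theorem}

\begin{proof}
Every augmentation lowers the number of dead components. A dead component is strongly connected and so has at least two edges, which gives $D\le m/2$. On a normalized instance the algorithm thus stops with a solution or a violated cut. Together with Lemma~\ref{lem:necessary}, this proves correctness and the last claim.

Sorting the edges, building $H$, and the steps outside the loop take $O(n+m^2)$ operations. We show that one iteration takes $O(m)$. Give each node of $R$ a marked and an unmarked state, where the mark records that the current visit is to a fragile component and was entered forward. Safe walks are those that take no forward arc from a marked state. Redirect the link arcs entering $K$ to a new target, and give link arcs length $1$ and edges length $0$. A breadth-first search from the nodes of $K$, with a double-ended queue for the two lengths, finds a detour $W$ with the fewest link arcs or the set $X$ of Lemma~\ref{lem:cut}. No state is repeated on $W$ and the mark is constant during a visit, so $W$ has $O(m)$ arcs and its visits are paths.

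Case~2 of Lemma~\ref{lem:augment} occurs exactly when $L$ is fragile and a visit entered forward precedes a visit left forward, which a scan of $W$ detects. Re-orientation then needs at most one further search inside each component, for a total of $O(m)$ operations.
\end{proof}

After normalization, all loads and demands have absolute value $O(k+m)$. The algorithm is therefore also polynomial when $a$ and $z$ are written in binary and bit operations are counted.

\section{Strict walks}\label{sec:strict}

Write \SFREE{} and \SFIX{} for the two problems with strict walks. The next theorem contains Theorem~16 of~\cite{quach2026} and is independent of the previous sections. The reduction for free ends, including the start leaves, is the one given there. For prescribed ends, a time reversal replaces the hub gadget used in~\cite{quach2026}.

\begin{theorem}\label{thm:strict}
\SFREE{} is NP-complete with two time labels, and with three if empty walks are forbidden. \SFIX{} is NP-complete with four time labels, and with six if every vertex with $a_v+z_v>0$ must have degree one and $a_v+z_v=1$. All of this holds without parallel edges inside a snapshot.
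\end{theorem}

\begin{proof}
A list of the non-empty walks certifies feasibility, so the problems are in NP. Satisfiability is NP-complete for formulas in which each clause has two or three literals and each variable occurs at most three times~\cite{tovey1984}. After deleting the clauses that contain a pure literal, each literal occurs at most twice.

\emph{Free ends.} Take a vertex with one walk for each literal and a vertex with $|C|-1$ walks for each clause $C$. Join opposite literals at time $1$, and join each clause to its literals at time $2$. In a solution, the edge of a variable brings both of its walks to one literal, which we declare true. A strict walk uses at most one edge at time $2$. Hence one of the $|C|$ edges at $C$ is used by a walk from a true literal, and $C$ is satisfied. Conversely, given a satisfying assignment, gather the two walks of each variable at its true literal. For each clause, cover one edge from a true literal and the others by the walks of the clause. No literal needs more than two walks.

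To exclude empty walks, start every walk at a new leaf of its own, joined at time $0$ to its former start. Each new edge can be used only by the walk of its leaf, so feasibility is unchanged.

\emph{Prescribed ends.} In either of these instances, add a copy with label $5-t$ of every edge with label $t$, and put $z=a$. A solution with free ends extends to the new instance by letting each walk retrace its steps along the copies. Conversely, a solution of the new instance, stopped after time $2$, solves the old one. This gives four labels, or six in the version with leaves. In that version, let the copy of each leaf edge end at a fresh leaf and move the prescribed end there. The same two arguments apply.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Exact edge cover by non-strict walks with prescribed start counts is solved by a residual graph search that avoids one kind of passage through fragile components. The proof gives an $O(n+m^2)$ algorithm and shows that, after normalization, violated cuts are the only obstruction. We have not implemented the algorithm and make no claim about its speed on the benchmarks of~\cite{quach2026}. We leave open whether many dead components can be revived in one search, and whether the whole problem reduces to a single maximum flow in a network of linear size.

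\end{document}
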